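\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{paralist}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Sing}{Sing}
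\DeclareMathOperator{\tr}{tr}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}

\title{\bf The Coble Quartic from Its Hessian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The universal Coble quartic is a $12$-dimensional variety in
$\PP^7\times\PP^7$ whose fibers are singular along Kummer threefolds.
Ren, Sam, Schrader and Sturmfels proved that it is a complete intersection
of bidegrees $(16,0)$ and $(28,4)$, and that the coefficients of the second
equation cut out the Torelli boundary. We give a short proof that needs no
computer. It rests on a closed formula for the second equation in terms of
the gradient of the first.
\end{abstract}

\tableofcontents

\section{Introduction}

The Kummer threefold of a smooth plane quartic curve lives in $\PP^7$, with
coordinates $\bx$. It is the singular locus of a unique quartic hypersurface,
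named after Coble. As the curve varies, the origin $\bu$ of the Kummer
threefold sweeps out a dense subset of the {\em Satake hypersurface}
$\cS\subset\PP^7$, which has degree $16$. The Coble quartics fit together to
form the {\em universal Coble quartic} $\mathcal{C}(2,4)\subset\cS\times\PP^7$.

Our subject is the main theorem of Ren, Sam, Schrader and Sturmfels on the
equations of this family \cite[Theorem 7.1]{RSSS}. It makes three assertions.
The Coble quartic is given by a polynomial $F(\bu,\bx)$ of bidegree $(28,4)$.
The coefficients of $F$ vanish precisely on the Torelli boundary, which is the
singular locus of $\cS$. Finally, $F$ and $\cS$ generate the prime ideal of
$\mathcal{C}(2,4)$. The derivatives of $F$ in $\bx$ are then cubic equations
for the universal Kummer threefold. We prove all three assertions by
establishing the formula
\begin{equation}\label{eq:formula}
F(\bu,\bx)\,\,=\,\,\sum_{m}\,
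\frac{q_m\bigl(\nabla\cS(\bu)\bigr)}{q_m(\bu)}\cdot q_m(\bx)^2 .
\end{equation}
Here $q_m$ runs over the $36$ quadrics attached to the even theta
characteristics, and the division is exact modulo $\cS$. The degree in $\bu$
is visibly $2\cdot 15-2=28$.

The proof in \cite{RSSS} restricts the Coble quartic to seven copies of
$\PP^3$. It computes the seven resulting Kummer surfaces from minors of degree
$12$ in theta values at $4$-torsion points, and it converts these minors into
polynomials in $\bu$ by several theta identities. The zero locus of the
coefficients is found in five cases, the last of which has eight subcases.
That step uses Glass's classification of vanishing theta constants \cite{Gla},
and $\Sing(\cS)$ is identified with the help of {\tt Macaulay 2}.
Two other constructions of the quartic are known. Grushevsky and Salvati Manni
\cite{GS} obtain a formula with $134$ terms in first order theta constants.
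They use invariants of seven points in $\PP^2$, the generalized Jacobi
derivative formula, and machine computations with representations of
${\rm Sp}_6(\F_2)$. Dalla Piazza and Salvati Manni \cite{DPSM} extract the
quartic, also by computer, from theta relations in genus four.

None of these tools is needed below. We use two observations instead. First,
the Hessian matrix of the Coble quartic at $\bu$ is a multiple of
$\nabla\cS\,\nabla\cS^t$. Second, a Heisenberg invariant quartic can be read
off from its Hessian matrix at one general point. The first observation
combines known geometry. The tangent cone at $\bu$ is a double hyperplane, as
Laszlo's local equation shows \cite{Las}, and the heat equation identifies the
tangent spaces of the Kummer threefold and of $\cS$, as in the work of van
Geemen and van der Geer \cite{GG}. The second is a second order companion to
van Geemen's criterion \cite{Gee} that an invariant quartic contains the
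Kummer variety if and only if it is singular at $\bu$. To our knowledge,
formula (\ref{eq:formula}) and the resulting proofs of the first two
assertions are new. The third assertion is deduced from these by the dimension
count of \cite{RSSS}.

One item in the statement of \cite[Theorem 7.1]{RSSS} is not reproduced here,
namely that the polynomial computed there has $372060$ monomials. That number
depends on the choice of a representative modulo $\cS$, and we do not recount
it. Remark \ref{rmk:unique} shows that their polynomial and ours agree modulo
$\cS$, up to a scalar.

The second observation can already be seen in two variables.

\begin{example}[Binary quartics]\label{ex:binary}
The Hessian matrix of $\,r(x_0^4+x_1^4)+s\,x_0^2x_1^2\,$ equals
\[
(6r+s)(x_0^2+x_1^2)\begin{pmatrix}1&0\\0&1\end{pmatrix}
+(6r-s)(x_0^2-x_1^2)\begin{pmatrix}1&0\\0&-1\end{pmatrix}
+2s\,(2x_0x_1)\begin{pmatrix}0&1\\1&0\end{pmatrix}.
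\]
The three matrices are linearly independent, and each is multiplied by its own
quadratic form. So the Hessian at any point off these three quadrics
determines $r$ and $s$. \qed
\end{example}

Here is the plan. Section \ref{sec:hessian} recalls theta functions and
extends Example \ref{ex:binary} to eight variables. In Section
\ref{sec:satake} we show that the division in (\ref{eq:formula}) is exact, and
we determine where $\nabla\cS$ vanishes. Section \ref{sec:coble} states and
proves the theorem. The only facts about abelian varieties that we quote are
Proposition \ref{prop:coble} and the classical statements (S1)--(S4) in
Section \ref{sec:satake}.

\section{From theta functions to Hessians}\label{sec:hessian}

This section fixes coordinates and describes the Hessian of an invariant
quartic. Let $\tau$ lie in the Siegel upper halfspace $\mathfrak{H}_3$, and put
$A_\tau=\C^3/(\Z^3+\tau\Z^3)$. We write $\kappa_\tau(z)\in\C^8$ for the vector
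of {\em second order theta functions}
\[
\Theta_2[\sigma](\tau;z)\,=\,\sum_{n\in\Z^3+\sigma/2}
\exp\bigl[\,2\pi i\,n^t\tau n+4\pi i\,n^tz\,\bigr],
\qquad \sigma\in\F_2^3 .
\]
The image of $\kappa_\tau$ in $\PP^7$ is the {\em Kummer threefold}, and
$\vartheta(\tau)=\kappa_\tau(0)$ is its origin. We use the same symbol for a
nonzero vector and for its class in $\PP^7$. The series shows that
$\kappa_\tau$ is even in $z$ and satisfies the {\em heat equation}
\begin{equation}\label{eq:heat}
\frac{\partial^2\kappa_\tau}{\partial z_j\partial z_k}
\,\,=\,\,4\pi i\,(1+\delta_{jk})\,\frac{\partial\kappa_\tau}{\partial\tau_{jk}} .
\end{equation}

Each {\em characteristic} $m=[\epsilon|\epsilon']\in\F_2^3\times\F_2^3$ gives a
signed permutation matrix $U_m$ and a quadric~$q_m$:
\[
(U_m\bx)_\sigma\,=\,(-1)^{\sigma\cdot\epsilon'}x_{\sigma+\epsilon},
\qquad\quad q_m(\bx)\,=\,\bx^tU_m\bx .
\]
The $64$ matrices $U_m$ generate the {\em Heisenberg group}. For
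$k=[\eta|\eta']$ we have
\begin{equation}\label{eq:commute}
U_k^tU_mU_k\,=\,e(k,m)\,U_m,\qquad\hbox{where}\quad
e(k,m)=(-1)^{\epsilon\cdot\eta'+\epsilon'\cdot\eta}.
\end{equation}
From now on, $m$ and $n$ range over the $36$ {\em even} characteristics, those
with $\epsilon\cdot\epsilon'=0$. For these, $U_m$ is symmetric, $U_m^2=1$, and
$\tr(U_mU_n)=8\delta_{mn}$. Hence the $U_m$ are an orthogonal basis for the
symmetric $8\times8$-matrices, and the $q_m$ are a basis for the quadrics.
In particular,
\begin{equation}\label{eq:rankone}
\sum_m q_m(\by)\,U_m\,\,=\,\,8\,\by\by^t\qquad\hbox{for all }\,\by\in\C^8 .
\end{equation}

A quartic form $G$ is {\em invariant} if $G(U_k\bx)=G(\bx)$ for all $64$
characteristics $k$. It is then determined by $15$ of its coefficients. As in
\cite{RSSS}, we write $r$, $s_\sigma$ and $t_\sigma$ for the coefficients of
$x_0^4$, $\,x_0^2x_\sigma^2$ and $\prod_{\rho\cdot\sigma=0}x_\rho$, where
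$\sigma\in\F_2^3\setminus\{0\}$. We call $\tau$ {\em non-hyperelliptic} if
$A_\tau$ is the Jacobian of a smooth non-hyperelliptic curve. The following
classical result defines the {\em Coble quartic} $C_\tau$.

\begin{proposition}[{\cite[\S 33]{Cob}, \cite[\S IX.5]{DO}, \cite{Bea}}]
\label{prop:coble}
For non-hyperelliptic $\tau$, exactly one quartic hypersurface $C_\tau$ is
singular along the Kummer threefold. It has no other singular points, and its
defining polynomial is invariant.
\end{proposition}

\begin{lemma}\label{lem:hessian}
For each invariant quartic $G$ there are unique scalars $\gamma_m$ such that
\begin{equation}\label{eq:hessian}
\Hess G(\bx)\,\,=\,\,12\sum_m\gamma_m\,q_m(\bx)\,U_m .
\end{equation}
They satisfy $G=\sum_m\gamma_mq_m^2$. If $G\neq0$ then at least eight of them
are nonzero.
\end{lemma}

\begin{proof}
Write $\Hess G=\sum_mf_mU_m$ with quadrics $f_m$. Invariance gives
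$U_k^t\Hess G(U_k\bx)\,U_k=\Hess G(\bx)$, so $f_m(U_k\bx)=e(k,m)f_m(\bx)$.
By (\ref{eq:commute}), the basis vector $q_n$ transforms by the character
$e(\,\cdot\,,n)$, and these $36$ characters are distinct. Hence $f_m$ is a
multiple of $q_m$, which is (\ref{eq:hessian}). Euler's relation
$\bx^t\Hess G(\bx)\,\bx=12\,G(\bx)$ now yields $G=\sum_n\gamma_nq_n^2$.

Substitute this sum into (\ref{eq:hessian}), using
$\Hess(q_n^2)=4q_nU_n+8U_n\bx\bx^tU_n$. After multiplying by $U_m$, taking
traces and dividing by $q_m$, we get
$32\gamma_m+8\sum_ne(m,n)\gamma_n=96\gamma_m$, that is,
\begin{equation}\label{eq:eight}
8\gamma_m\,\,=\,\,\sum_ne(m,n)\,\gamma_n .
\end{equation}
The last claim follows by choosing $m$ with $|\gamma_m|$ maximal.
\end{proof}

The sign matrix in (\ref{eq:eight}) and its eigenspaces are familiar from
Riemann's relations \cite{Fay}.

\section{The gradient of the Satake polynomial}\label{sec:satake}

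We now let $\tau$ vary. The following facts are classical. Most of them are
surveyed in \cite[\S 1]{GR}.

\smallskip
\begin{compactenum}[\rm (S1)]
\item The map $\vartheta$ induces a morphism from the Satake compactification
of the moduli space $\mathcal{A}_3(2,4)$ onto an irreducible hypersurface
$\cS\subset\PP^7$ of degree $16$ \cite{GG,Run}.
\item The first order theta constants satisfy
$\theta_m(\tau)^2=q_m(\vartheta(\tau))$ and Riemann's relation
\[
\prod_{a\in\F_2^2}\theta_{[000|a0]}\,-\prod_{a\in\F_2^2}\theta_{[000|a1]}
\,\,=\,\prod_{a\in\F_2^2}\theta_{[001|a0]} \qquad\hbox{\cite{GG,Igu}.}
\]
\item The group ${\rm Sp}_6(\Z)$ acts on $\cS$ by linear substitutions, which
we call {\em symmetries}. Up to scalars, they permute the $36$ quadrics $q_m$
doubly transitively. They include $u_\sigma\mapsto u_{g\sigma}$ for
$g\in{\rm GL}_3(\F_2)$, and $u_\sigma\mapsto(-1)^{\sigma_j\sigma_k}u_\sigma$
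\cite{Igu,Run}.
\item Each $A_\tau$ is the Jacobian of a smooth curve or a product of such
\cite{OU}. For a smooth curve of genus three, exactly one even theta constant
vanishes if the curve is hyperelliptic, and none vanishes otherwise. None
vanishes for smooth curves of genus one or two. This follows from Riemann's
singularity theorem \cite[Chapter 11]{BL}.
\end{compactenum}
\smallskip

The {\em Torelli boundary} $\cB=\cS\setminus\vartheta(\mathcal{M}_3(2,4))$
consists of the points that do not come from smooth curves of genus three.
Let $\mathcal{P}\subset\cS$ be the set of points that come from the product of
an elliptic curve and a genus two Jacobian. All other products, and all
boundary points of the Satake compactification, are limits of these. Hence
\begin{equation}\label{eq:products}
\cB\subseteq\overline{\mathcal{P}}\qquad\hbox{and}\qquad
\dim\overline{\mathcal{P}}\leq1+3=4 .
\end{equation}
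Theta constants are multiplicative on products. So exactly $1\cdot6=6$ of the
$q_m$ vanish at a point of $\mathcal{P}$, namely those where $m$ is odd on
both factors.

We next recall the equation of $\cS$ from \cite{GG}. Split $\bu=(\bv,\bw)$ by
setting $v_\rho=u_{\rho0}$ and $w_\rho=u_{\rho1}$ for $\rho\in\F_2^2$, and let
$b_a(\bv,\bw)=\sum_\rho(-1)^{a\cdot\rho}v_\rho w_\rho$. The squares of the
three terms in Riemann's relation are the following products of four quadrics
$q_m$:
\begin{gather*}
R_1=\prod_a\bigl(b_a(\bv,\bv)+b_a(\bw,\bw)\bigr),\qquad
R_2=\prod_a\bigl(b_a(\bv,\bv)-b_a(\bw,\bw)\bigr),\\
R_3=\prod_a2\,b_a(\bv,\bw).
\end{gather*}
Clearing the square roots in $\sqrt{R_1}-\sqrt{R_2}=\sqrt{R_3}$ gives the
{\em Satake polynomial}
\begin{equation}\label{eq:satake}
\cS\,\,=\,\,(R_1-R_2)^2+R_3\,(R_3-2R_1-2R_2).
\end{equation}
Put $\bv^*=(1,0,0,0)$ and $\bw^*=(1,1,1,1)$. At $(\bv^*,t\bw^*)$ the three
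products take the values $1+4t^2$, $1-4t^2$ and $16t^4$, so that
\begin{equation}\label{eq:test}
\cS(\bv^*,t\bw^*)\,=\,256\,t^8 .
\end{equation}
Thus (\ref{eq:satake}) is nonzero of degree $16$. By (S1), it generates the
prime ideal of the hypersurface.

\begin{lemma}\label{lem:divide}
For each $m$ there is a form $c_m\in\Q[\bu]$ of degree $28$ such that
\begin{equation}\label{eq:divide}
q_m(\nabla\cS)\,\,\equiv\,\,c_m\,q_m\pmod{\cS}.
\end{equation}
\end{lemma}

\begin{proof}
Let $q=q_m$. We can write $\cS=p^2+qh$ with forms $p$ and $h$ of degrees $8$
and $14$. This is clear from (\ref{eq:satake}) when $q$ divides $R_3$, and it
follows for all $m$ by symmetry. Set $[f,g]=\nabla f^{\,t}\,U_m\nabla g$.
Since $\nabla q=2U_m\bu$, Euler's relation reads $[q,g]=2\deg(g)\,g$. From
$\nabla\cS=2p\nabla p+h\nabla q+q\nabla h$ we therefore obtain
\[
q(\nabla\cS)\,=\,p^2\bigl(4[p,p]+64h\bigr)
+q\bigl(60h^2+4p\,[p,h]+q\,[h,h]\bigr).
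\]
As $p^2\equiv-qh$ modulo $\cS$, a solution of (\ref{eq:divide}) is
\[
c_m\,=\,4p\,[p,h]-4h\,[p,p]-4h^2+q\,[h,h].
\]
There is also a rational solution, since (\ref{eq:divide}) is a system of
linear equations over $\Q$.
\end{proof}

\begin{lemma}\label{lem:singular}
A point of $\cS$ is singular if and only if it lies on at least two of the
quadrics~$q_m$.
\end{lemma}

\begin{proof}
Suppose that two of the quadrics vanish at a point of $\cS$. By symmetry, we
may assume that one divides $R_1$ and the other divides $R_2$. Then
$R_1=R_2=R_3=0$ at that point, by (\ref{eq:satake}). Since $\cS$ is a quadratic
form in $R_1,R_2,R_3$, its gradient vanishes there.

For the converse, we grade by the degree in $\bw$. Then $R_1-R_2=\alpha+\beta$
with $\alpha,\beta$ of degrees $2$ and $6$, the sum $R_1+R_2$ lives in degrees
$0,4,8$, and $R_3$ has degree $4$. Hence $\cS=\cS_4+\cS_8+\cS_{12}$, and these
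three components are congruent to $\alpha^2,2\alpha\beta,\beta^2$ modulo $R_3$.
So $D=\cS_8^2-4\cS_4\cS_{12}$ is divisible by $R_3$, and thus by
$2b_0(\bv,\bw)$. For $a,d\in\F_2^2$, the symmetry that fixes $\bv$ and sends
$w_\rho$ to $(-1)^{a\cdot\rho}w_{\rho+d}$ preserves $D$ up to a scalar. These
symmetries carry $2b_0(\bv,\bw)$ to the sixteen irreducible quadrics
$q_{[\epsilon|\epsilon']}$ with $\epsilon_3=1$. We conclude that
\begin{equation}\label{eq:sixteen}
\cS_8^2-4\cS_4\cS_{12}\,\,=\,\prod_{\epsilon_3=1}q_{[\epsilon|\epsilon']},
\end{equation}
because both sides have total degree $32$, and both equal $2^{16}$ at
$(\bv^*,\bw^*)$, by (\ref{eq:test}).

At a singular point $(\bv,\bw)$, the polynomial
$\cS(\bv,t\bw)=t^4\cS_4+t^8\cS_8+t^{12}\cS_{12}$ and its derivative vanish at
$t=1$. This forces $D=0$, so some $q_m$ with $m\neq0$ vanishes at every
singular point. If it were the only one to vanish, then a symmetry would
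produce a singular point at which only $q_0$ vanishes, a contradiction.
\end{proof}

\begin{remark}
Smoothness of $\cS$ at Jacobians is due to van Geemen and van der Geer
\cite[Lemma 3.2]{GG}, and the converse is \cite[Proposition 3.2]{RSSS}. We have
included a direct proof so as to rely on neither. Products of sixteen theta
constants, as in (\ref{eq:sixteen}), go back to Frobenius \cite{Fro}; see
\cite[\S 4]{Jon} for a modern account of his work. \qed
\end{remark}

\section{Equations for the universal Coble quartic}\label{sec:coble}

The {\em universal Coble quartic} $\mathcal{C}(2,4)\subset\PP^7\times\PP^7$ is
the Zariski closure of the union of the sets $\{\vartheta(\tau)\}\times C_\tau$
over all non-hyperelliptic $\tau$. With the forms $c_m$ of Lemma
\ref{lem:divide}, we define
\[
F(\bu,\bx)\,\,=\,\,F_\bu(\bx)\,\,=\,\,\sum_mc_m(\bu)\,q_m(\bx)^2 .
\]
This is the polynomial (\ref{eq:formula}). It is an invariant quartic in $\bx$,
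by (\ref{eq:commute}), and its coefficients $r,s_\sigma,t_\sigma$ are forms of
degree $28$ in $\Q[\bu]$.

\begin{theorem}[{cf.~\cite[Theorem 7.1]{RSSS}}]\label{thm:main}
The polynomial $F$ has the following properties.
\begin{compactenum}[\rm (a)]
\item For every non-hyperelliptic $\tau$, the quartic $F_{\vartheta(\tau)}$
defines $C_\tau$. Thus the coefficients of the Coble quartic are polynomials of
degree $28$ in the second order theta constants.
\item The common zero set of $r,s_\sigma,t_\sigma$ in $\cS$ is the Torelli
boundary $\cB$, and $\cB=\Sing(\cS)$.
\item The prime ideal of $\mathcal{C}(2,4)$ is $\langle F,\cS\rangle$. So this
variety is a complete intersection of codimension two, with class
$16U(28U+4X)$ in $H^*(\PP^7\times\PP^7,\Z)=\Z[U,X]/\langle U^8,X^8\rangle$.
\end{compactenum}
\end{theorem}

\begin{proof}
(a) Let $\Omega\subset\mathfrak{H}_3$ be the set of non-hyperelliptic $\tau$ at
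which $\vartheta\colon\mathfrak{H}_3\to\PP^7$ has rank six. By (S1) and (S4),
it is open and nonempty, and its image is Zariski dense in $\cS$. Fix
$\tau\in\Omega$, put $\bu=\vartheta(\tau)$, and let $G$ be an equation of
$C_\tau$. Then $\nabla G(\kappa_\tau(z))=0$ for all $z$. At $z=0$, Euler's
relation turns this into $\Hess G(\bu)\,\bu=0$. Next we differentiate twice at
$z=0$. The first derivatives of the even function $\kappa_\tau$ vanish there,
so the heat equation (\ref{eq:heat}) gives
\[
\Hess G(\bu)\cdot\frac{\partial\vartheta}{\partial\tau_{jk}}\,=\,0
\qquad\hbox{for }\,1\leq j\leq k\leq3 .
\]
The seven vectors $\bu$ and $\partial\vartheta/\partial\tau_{jk}$ are linearly
independent. They are orthogonal to $\nabla\cS(\bu)$, which is nonzero by
Lemma \ref{lem:singular}. A symmetric matrix that kills them must have the form
\[
\Hess G(\bu)\,=\,\lambda\cdot\nabla\cS(\bu)\,\nabla\cS(\bu)^t
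\qquad\hbox{with }\,\lambda\in\C .
\]
Multiply by $U_m$ and take traces. By Lemmas \ref{lem:hessian} and
\ref{lem:divide}, the result is
\[
96\,\gamma_m\,q_m(\bu)\,=\,\lambda\,q_m(\nabla\cS(\bu))
\,=\,\lambda\,c_m(\bu)\,q_m(\bu).
\]
Since $q_m(\bu)\neq0$, we have $96\gamma_m=\lambda c_m(\bu)$ for all $m$. Hence
$96\,G=\lambda F_\bu$ and $\lambda\neq0$.

This proves (a) on $\Omega$. It also shows that
\begin{equation}\label{eq:hessF}
\Hess F_\bu(\bx)\,\,=\,\,12\sum_mc_m(\bu)\,q_m(\bx)\,U_m
\end{equation}
for $\bu\in\vartheta(\Omega)$, and hence for all $\bu\in\cS$. Setting $\bx=\bu$
and using (\ref{eq:divide}) and (\ref{eq:rankone}), we find
\begin{equation}\label{eq:key}
\Hess F_\bu(\bu)\,\,=\,\,96\,\nabla\cS(\bu)\,\nabla\cS(\bu)^t
\qquad\hbox{for all }\,\bu\in\cS .
\end{equation}
Now let $\tau$ be any non-hyperelliptic point. The quartic
$F_{\vartheta(\tau)}$ is nonzero, by (\ref{eq:key}) and Lemma
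\ref{lem:singular}. Its gradient vanishes at $\kappa_\tau(z)$ for all $z$, by
analytic continuation from $\Omega$. So it defines $C_\tau$, by Proposition
\ref{prop:coble}.

\smallskip

(b) Let $Z=\{\bu\in\cS:F_\bu=0\}$ be the common zero set. We claim that
\[
Z\,\subseteq\,\Sing(\cS)\,\subseteq\,\cB\,\subseteq\,\overline{\mathcal{P}}
\,\subseteq\,Z .
\]
The first inclusion follows from (\ref{eq:key}), the second from Lemma
\ref{lem:singular} and (S4), and the third is (\ref{eq:products}). For the
fourth, let $\bu\in\mathcal{P}$. Exactly six of the $q_m$ vanish at $\bu$, so
$\nabla\cS(\bu)=0$ by Lemma \ref{lem:singular}. Then (\ref{eq:divide}) gives
$c_m(\bu)=0$ for the other thirty characteristics. Thus fewer than eight of the
scalars $c_m(\bu)$ in (\ref{eq:hessF}) are nonzero, and Lemma \ref{lem:hessian}
implies $F_\bu=0$.

\smallskip

(c) The polynomial $\cS$ is irreducible and does not divide $F$. By the
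unmixedness theorem \cite[Corollary 18.14]{Eis}, every associated prime of
$\langle F,\cS\rangle$ defines a variety of dimension $14$ in $\C^8\times\C^8$.
Take $f\in\C[\bu]\setminus\langle\cS\rangle$, and project the variety
$\{F=\cS=f=0\}$ to the first factor. The image has dimension at most $6$. By
(b), the fibers have dimension $7$, except over the affine cone of $\cB$, and
that cone has dimension at most $5$ by (\ref{eq:products}). So the variety has
dimension at most $\max(6+7,\,5+8)=13$. Hence $f$ lies in no associated prime,
and it is a non-zerodivisor modulo $\langle F,\cS\rangle$.

It follows that $\C[\bu,\bx]/\langle F,\cS\rangle$ embeds into
$K[\bx]/\langle F\rangle$, where $K$ is the fraction field of
$\C[\bu]/\langle\cS\rangle$. A proper factorization of $F$ over $K$ would
specialize to one of the general Coble quartic. Its singular locus would then
have dimension at least five, whereas it is a threefold. So
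$K[\bx]/\langle F\rangle$ is a domain, and $\langle F,\cS\rangle$ is prime.
By (a) and (b), the open part of its variety where all $q_m(\bu)$ are nonzero
is the union of the sets $\{\vartheta(\tau)\}\times C_\tau$. That variety is
therefore $\mathcal{C}(2,4)$, and its class is given by B\'ezout's theorem.
\end{proof}

We end by comparing $F$ with the polynomial in \cite{RSSS}.

\begin{remark}\label{rmk:unique}
By part (c), every polynomial of bidegree $(28,4)$ that specializes to the
Coble quartics has the form $\mu F+H\cS$, where $\mu\in\C^*$ and $H$ has
bidegree $(12,4)$. This applies to the polynomial of \cite{RSSS}. Theorem
\ref{thm:main} holds verbatim for all of these representatives, while their
numbers of monomials vary with $H$. The $15$ coefficients of $F$ can be read
off from the row indexed by $0$ in (\ref{eq:hessF}):
\[
r=\sum_{\epsilon'}c_{[0|\epsilon']},\qquad
s_\epsilon=6\sum_{\epsilon'\in\epsilon^\perp}c_{[\epsilon|\epsilon']},\qquad
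t_\sigma=24\sum_{\epsilon'\in\epsilon^\perp}
(-1)^{\rho\cdot\epsilon'}c_{[\epsilon|\epsilon']}.
\]
In the last formula, $\{\epsilon,\rho\}$ is any basis of
$\sigma^\perp\subset\F_2^3$. \qed
\end{remark}

\begin{example}[Hyperelliptic curves]
Let $\bu\in\cS$ lie on exactly one quadric $q_m$, and write $\cS=p^2+q_mh$.
At $\bu$ we have $p=0$ and $\nabla\cS=2h\,U_m\bu$. By (\ref{eq:divide}) and
(\ref{eq:commute}), $c_n=4h^2e(m,n)$ for $n\neq m$, and then (\ref{eq:eight})
gives $c_m=20h^2$. Equation (\ref{eq:rankone}) with $\by=U_m\bx$ shows that
$\sum_ne(m,n)q_n^2=8q_m^2$. Therefore
\[
F_\bu(\bx)\,\,=\,\,48\,h(\bu)^2\,q_m(\bx)^2 .
\]
This recovers the degeneration of the Coble quartic to a double quadric
\cite[\S 8]{RSSS}. \qed
\end{example}

\begin{thebibliography}{DPSM}
\footnotesize
\setlength{\itemsep}{-1mm}

\bibitem[Bea]{Bea} A.~Beauville: {\em The Coble hypersurfaces},
C. R. Math. Acad. Sci. Paris {\bf 337} (2003) 189--194.

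\bibitem[BL]{BL} C.~Birkenhake and H.~Lange: {\em Complex Abelian Varieties},
Second Edition, Grundlehren {\bf 302}, Springer, 2004.

\bibitem[Cob]{Cob} A.~Coble: {\em Algebraic Geometry and Theta Functions},
American Math.~Society, 1929.

\bibitem[DPSM]{DPSM} F.~Dalla Piazza and R.~Salvati Manni:
{\em On the Coble quartic and Fourier--Jacobi expansion of theta relations},
\arxiv{1304.7659}.

\bibitem[DO]{DO} I.~Dolgachev and D.~Ortland:
{\em Point Sets in Projective Spaces and Theta Functions},
Ast\'erisque {\bf 165} (1988).

\bibitem[Eis]{Eis} D.~Eisenbud:
{\em Commutative Algebra with a View Toward Algebraic Geometry},
Graduate Texts in Mathematics {\bf 150}, Springer, 1995.

\bibitem[Fay]{Fay} J.~Fay: {\em On the Riemann--Jacobi formula},
Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1979) 61--73.

\bibitem[Fro]{Fro} G.~Frobenius:
{\em \"Uber die Jacobischen Functionen dreier Variabeln},
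J. Reine Angew. Math. {\bf 105} (1889) 35--100.

\bibitem[Gee]{Gee} B.~van Geemen:
{\em Some equations for the universal Kummer variety},
Trans. Amer. Math. Soc. {\bf 368} (2016) 209--225, \arxiv{1307.2463}.

\bibitem[GG]{GG} B.~van Geemen and G.~van der Geer:
{\em Kummer varieties and the moduli spaces of abelian varieties},
Amer. J. Math. {\bf 108} (1986) 615--641.

\bibitem[Gla]{Gla} J.~P.~Glass: {\em Theta constants of genus three},
Compositio Math. {\bf 40} (1980) 123--137.

\bibitem[GR]{GR} S.~Grushevsky and C.~Ritzenthaler:
{\em A complete curve of genus $5$ in the moduli space of curves of genus $3$
and related questions}, \arxiv{2607.13486}.

\bibitem[GS]{GS} S.~Grushevsky and R.~Salvati Manni:
{\em On the Coble quartic}, Amer. J. Math. {\bf 137} (2015) 765--790,
\arxiv{1212.1895}.

\bibitem[Igu]{Igu} J.~Igusa: {\em Theta Functions},
Grundlehren {\bf 194}, Springer, 1972.

\bibitem[Jon]{Jon} R.~de Jong:
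{\em Frobenius' theta function and Arakelov invariants in genus three},
\arxiv{1911.01087}.

\bibitem[Las]{Las} Y.~Laszlo:
{\em Local structure of the moduli space of vector bundles over curves},
Comment. Math. Helv. {\bf 71} (1996) 373--401, \arxiv{alg-geom/9405012}.

\bibitem[OU]{OU} F.~Oort and K.~Ueno:
{\em Principally polarized abelian varieties of dimension two or three are
Jacobian varieties}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 20} (1973)
377--381.

\bibitem[RSSS]{RSSS} Q.~Ren, S.~Sam, G.~Schrader and B.~Sturmfels:
{\em The universal Kummer threefold}, Exp. Math. {\bf 22} (2013) 327--362,
\arxiv{1208.1229}.

\bibitem[Run]{Run} B.~Runge: {\em On Siegel modular forms. I},
J. Reine Angew. Math. {\bf 436} (1993) 57--85.

\end{thebibliography}
\end{document}
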